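# A Stable and Computable Metric for Reeb Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a metric on Reeb graphs, the strand distance, which is stable under perturbations of the input function and can be evaluated exactly by a small number of graph isomorphism tests. The evaluation takes near-linear time for contour trees and merge trees, and quasi-polynomial time in general. The strand distance induces the same topology as the NP-hard functional distortion distance, and the two differ by at most a factor linear in the largest number of components of a level set. It follows that a stable polynomial-time metric on all Reeb graphs exists if and only if graph isomorphism is in P. For Reeb graphs with distinct node values we obtain one unconditionally.

As an application of the method, we construct a stable polynomial-time metric on multiparameter persistence modules.

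## 1 Introduction

The Reeb graph of a scalar field records how the components of its level sets appear, merge, split and vanish. Reeb graphs, contour trees and merge trees are widely used to compare scalar fields; see [29] for a survey. A distance used for this purpose should be stable under perturbations of the field, should separate non-isomorphic graphs, and should be efficiently computable.

The first two requirements are well understood. Morozov et al. [25] met them for merge trees with the interleaving distance, and Bauer, Ge and Wang [6] met them for Reeb graphs with the functional distortion distance $d_{FD}$. The interleaving distance for Reeb graphs [19] and the universal distance [7] followed. All three distances on Reeb graphs agree up to constant factors [5, 8].

Efficient computation was left open in [6] and has remained the main obstacle. Already for merge trees, these distances are NP-hard to approximate within any factor below 3 [1, 21]. The bottleneck distance between persistence diagrams is stable and fast, but it vanishes on many non-isomorphic pairs. The polynomial-time edit distances used in visualization, such as [27], are unstable, while the stable alternatives require exponential search. This trade-off is the subject of [13, 28]. To our knowledge, no distance meeting all three requirements was known, even for merge trees.

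There are some partial results. Agarwal et al. [1] approximate the interleaving distance of merge trees with $n$ nodes within a factor $O(\min\{n,\sqrt{\rho n}\})$, where $\rho$ is the ratio of the longest to the shortest edge. Their output is an estimate, for which no triangle inequality is provided. Farahbakhsh Touli and Wang [21] give a fixed-parameter algorithm for merge trees. Carrière and Oudot [17] show that the bottleneck distance is comparable to $d_{FD}$ for graphs already known to be close in $d_{FD}$.

**Our work.** We show that the three requirements are compatible whenever the underlying graph isomorphism problem is tractable. In Section 3 we define the *strand distance* $d_{st}$. In Section 4 we prove that it is stable with constant 1 and that
$$\tfrac13\,d_{st}(R,S)\le d_{FD}(R,S)\le 22\,w\,d_{st}(R,S),$$
where $w$ is the largest number of points in a level set of $R$. The graph $S$ may be arbitrarily complicated. For Lipschitz functions on a fixed domain we also obtain a Hölder bound that does not depend on the size of either graph.

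In Section 5 we compute $d_{st}$ exactly. For graphs of size $n$ with $L$-bit values, this takes $O(L\log n)$ isomorphism tests. For contour trees and merge trees the total is $\tilde O(Ln)$ operations. In general, graph isomorphism cannot be avoided by any metric. However, a variant of $d_{st}$ runs in polynomial time on all Reeb graphs and is a metric on those with distinct node values, which is the standing assumption of [6]. Both distances can be made to dominate the bottleneck distance.

In Section 6 we apply the construction to multiparameter persistence modules, whose interleaving distance is also NP-hard [11].

The idea is to cut both graphs along thick level sets and test whether the resulting combinatorial graphs are isomorphic. Each test is weighted by a *margin*, an amount of noise that cannot change the combinatorial graph. Margins vary in a Lipschitz way, and this turns the discontinuous tests into a stable metric. At each scale the tests are nested, so binary search finds the most significant failure.

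Several ingredients come from earlier work. Pruning a merge tree, cutting it away from its branch points and testing isomorphism is the approach of [1]. Our combinatorial graphs are pruned Mapper graphs [26]. We use the truncated smoothing of Chambers, Munch and Ophelders [18], and the full components of Kim and Mémoli [23]. Coupling two Reeb graphs inside their product is a technique of [5].

## 2 Preliminaries and Problem Definition

**Reeb graphs.** A *Reeb graph* is a finite connected multigraph $R$ with a continuous function $f:R\to\mathbb R$ that is linear and non-constant on each edge. An *isomorphism* is a function-preserving homeomorphism. Throughout, $R$ and $S$ are Reeb graphs with functions $f$ and $g$.

A point is *regular* if exactly one branch leaves it upward and one downward. Otherwise it is a *node*. We call $R$ *generic* if its nodes have distinct values, and then $\gamma(R)$ is the smallest difference between two of them. A Reeb graph without loops is a *contour tree*.

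A continuous function $f:X\to\mathbb R$ *has Reeb graph $R$* if collapsing each component of each level set to a point yields $R$. The quotient map has connected fibers, so preimages of closed connected sets are connected. Hence, for a closed interval $I$, the components of $f^{-1}(I)$ in $X$ correspond to those in $R$.

Merge trees cut off at a common root height $H$ are contour trees. Indeed, the merge tree of $f$ is the Reeb graph of $\min\{f(x)+t,H\}$ on $X\times[0,T]$ for large $T$. Our results, including stability, therefore apply to them.

**Distances.** A *distance* is an extended pseudometric. It is a *metric* if it vanishes only on isomorphic pairs. It is *stable* if $d(R,S)\le\|f-g\|_\infty$ whenever $f,g:X\to\mathbb R$ have Reeb graphs $R,S$. The *universal distance* $d_U(R,S)$ is the infimum of $\|f-g\|_\infty$ over all such $X,f,g$ [7]. Our comparisons with $d_U$ hold whether or not one restricts to piecewise linear (PL) functions on compact polyhedra. We use that $d_U$ is a metric and that
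$$d_{FD}\le d_U\le 3\,d_{FD};$$
see [5, 6, 7].

**Barcodes.** Let $d_B(R,S)$ be the largest of the bottleneck distances between the 0th ordinary diagrams of $f$ and $g$, those of $-f$ and $-g$, and the 1st extended diagrams of $f$ and $g$, all taken on the Reeb graphs. This distance is stable [7, 16].

The finite points of these three diagrams, together with $(\min f,\max f)$, give the endpoints of the intervals in the *levelset barcode* $B(R)$ [16]. For a graph of size $n$ there are $O(n)$ bars, and they can be computed in $\tilde O(n)$ time [20]. Here $\tilde O$ hides powers of $\log n$. We use the following theorem of Kim and Mémoli [23].

> For every compact interval $I$, the number of components of $f^{-1}(I)$ that $f$ maps onto $I$ equals the number of bars of $B(R)$ containing $I$.

**The problem.** We seek a stable metric that dominates $d_B$ and can be computed exactly in polynomial time.

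## 3 The Strand Distance

**Strands and margins.** For a level $a\in\mathbb R$ and a scale $s>0$, let $W(a,s)=[a-s,a+s]$. A *crossing* of this window is a path in $f^{-1}W(a,s)$ joining the levels $a-s$ and $a+s$. A *strand at $(a,s)$* is a component of $f^{-1}W(a,s)$ that contains a crossing. We omit $s$ when it is clear.

Let $c_R(a,s)$ be the number of strands at $(a,s)$. A strand over a window contains a strand over any smaller window, so $c_R(a,s)$ is non-increasing in $s$. The *margin* is
$$m_R(a,s)=\sup\{\lambda\in[0,s): c_R(a,s-\lambda)=c_R(a,s+\lambda)\}.\tag{1}$$

For a bar $J$ with endpoints $b\le e$, put $\tau_J(a)=\min\{a-b,\,e-a\}$. These are the tent functions underlying persistence landscapes [15]. By the theorem of Kim and Mémoli, $t\mapsto c_R(a,t)$ jumps exactly at the positive values $\tau_J(a)$. Therefore
$$m_R(a,s)=\min\Big\{s,\ \min_{J\in B(R)}|\tau_J(a)-s|\Big\}.\tag{2}$$

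**Cut graphs.** Let $A=\{a_1<\dots<a_k\}$, and put $a_0=-\infty$ and $a_{k+1}=\infty$. The *cut graph* $G_R(A,s)$ is a multigraph with layers $0,\dots,k$.

- The vertices in layer $i$ are the components of the slab $f^{-1}[a_i-s,\,a_{i+1}+s]$ that contain a strand at $a_i$ or at $a_{i+1}$.
- Each strand at $a_i$ is an edge. It joins the vertices in layers $i-1$ and $i$ that contain it.

The windows may overlap. Isomorphisms of cut graphs must preserve layers.

**Definition 3.1.** Put $U_R(s,\varepsilon)=\{a: m_R(a,s)>\varepsilon\}$. For $\varepsilon\ge0$, we call $R$ and $S$ *$\varepsilon$-close at scale $s$* if

(i) $|m_R(a,s)-m_S(a,s)|\le\varepsilon$ for all $a$, and

(ii) $G_R(A,s)\cong G_S(A,s)$ for every finite $A\subset U_R(s,\varepsilon)$ and for every finite $A\subset U_S(s,\varepsilon)$.

Let $\Delta_s(R,S)$ be the infimum of such $\varepsilon$. The *strand distance* is
$$d_{st}(R,S)=\max\Big\{|\min f-\min g|,\ |\max f-\max g|,\ \sup_{j\in\mathbb Z}\Delta_{2^j}(R,S)\Big\}.$$

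Both conditions become weaker as $\varepsilon$ grows, and both hold for $\varepsilon=s$.

For the triangle inequality, let $R,S$ be $\varepsilon$-close and let $S,T$ be $\varepsilon'$-close. By (i),
$$U_R(s,\varepsilon+\varepsilon')\subset U_R(s,\varepsilon)\cap U_S(s,\varepsilon').$$
So all three cut graphs are isomorphic for any finite subset of the left side. The same holds with $R$ and $T$ exchanged, and the bounds in (i) add. Thus $R,T$ are $(\varepsilon+\varepsilon')$-close, and $d_{st}$ is a distance.

**The graph of strands.** The *$s$-smoothing* of $R$ is the Reeb graph of $(x,t)\mapsto f(x)+t$ on $R\times[-s,s]$ [19]. It has no more independent loops than $R$. Its components over $[u,v]$ correspond to the components of $f^{-1}[u-s,v+s]$. In particular, its points at level $a$ are the components of $f^{-1}W(a,s)$. Let $E_sR$ be the set of those points that are strands.

A point $C$ at level $a$ has an ascending path of height $2s$ exactly when $C$ contains some $x$ with $f(x)=a+s$. Given $x$, the segment $\{x\}\times[-s,s]$ yields such a path. Given the path, $C$ is connected to level $a+s$ within $f^{-1}[a-s,a+3s]$, and a connecting path first reaches that level inside $C$. The same holds for descending paths.

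So $E_sR$ consists of the points with both an ascending and a descending path of height $2s$. This is the truncated smoothing $S_s^{2s}(R)$ of [18]. It is a compact graph of size $O(n)$, possibly empty, and it can be computed in $O(n\log n)$ time [18].

**Lemma 3.2.**

(a) *If $E_sR\neq\emptyset$, every point of $R$ lies in a strand at scale $s$.*

(b) *Let $-\infty\le u\le v\le\infty$. Two strands at levels in $[u,v]$ lie in the same component of $f^{-1}[u-s,v+s]$ if and only if they are joined by a path in $E_sR$ over $[u,v]$.*

*Proof.* Let $\pi$ be a PL path in $f^{-1}[u-s,v+s]$ that starts in a strand at a level $a\in[u,v]$. We drag a window along $\pi$. Its center $h(t)$ starts at $a$ and moves only when this is necessary to keep $f(\pi(t))\in W(h(t),s)$. The parameter interval splits into finitely many pieces. On each piece, either $h$ is constant, or $h=f\circ\pi-s$ is increasing, or $h=f\circ\pi+s$ is decreasing. In particular, $h$ stays in $[u,v]$.

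Let $C(t)$ be the component of $f^{-1}W(h(t),s)$ containing $\pi(t)$. It is the image of $(\pi(t),\,h(t)-f(\pi(t)))$ in the smoothing, so it varies continuously.

We claim that $C(t)$ is always a strand. On a constant piece it does not change. On an increasing piece starting at $t_0$, go from level $h(t_0)-s$ to $\pi(t_0)$ inside the strand $C(t_0)$, and then follow $\pi$ to $\pi(t)$. This path ends at level $h(t)+s$ and never exceeds it. Its part after the last visit to level $h(t)-s$ is a crossing in $C(t)$. Decreasing pieces are symmetric.

For (a), take $u=-\infty$ and $v=\infty$, and let $\pi$ end at the given point.

For the forward implication in (b), let $\pi$ start in the first strand and end with an upward crossing in the second, whose level is $b$. At the start of this crossing we have $h\le b$. During it, $h$ cannot be pushed above $b$. At its end we have $h\ge b$. Thus $C(t)$ ends at the second strand. The reverse implication already holds in the smoothing. ∎

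In particular $E_sR$ is connected, as was shown in [18]. The lemma also gives a second description of $G_R(A,s)$. Its edges are the points of $E_sR$ at levels in $A$. If there is at least one edge, its vertices are all the components of $E_sR$ over the intervals $[a_i,a_{i+1}]$, since by connectedness each of them contains such a point. Consequently, deleting a level from $A$ contracts the edges at that level and discards any resulting isolated vertex.

**Lemma 3.3.** *If $m_R(a,s)>0$, then $E_sR$ has no node at level $a$.*

*Proof.* Take $0<\lambda<m_R(a,s)$. For $|a'-a|\le\lambda$ we have
$$W(a,s-\lambda)\subset W(a',s)\subset W(a,s+\lambda),$$
so these three windows have the same number of strands. Each strand at $(a,s+\lambda)$ therefore contains exactly one strand at $(a',s)$, and all strands at $(a',s)$ arise in this way. Hence the part of $E_sR$ over $[a-\lambda,a+\lambda]$ is a disjoint union of compact sets, each mapped bijectively onto that interval. These are monotone arcs. ∎

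## 4 Properties of the Strand Distance

### 4.1 Stability

**Theorem 4.1.** *If $f,g:X\to\mathbb R$ have Reeb graphs $R,S$, then $d_{st}(R,S)\le\|f-g\|_\infty$. Hence $d_{st}\le d_U\le3\,d_{FD}$.*

*Proof.* Let $\varepsilon=\|f-g\|_\infty$. The minima of $f$ and $g$ differ by at most $\varepsilon$, and so do the maxima. We show that $R$ and $S$ are $\varepsilon$-close at every scale $s$, regarding strands as subsets of $X$.

Let $C$ be a strand of $f$ at $(a,t+\varepsilon)$. Its image in $S$ is a connected subset of a graph, hence path-connected, and its $g$-values cover $W(a,t)$. So it contains a crossing of $W(a,t)$. The corresponding strand of $g$ is connected, meets $C$, and lies in $f^{-1}W(a,t+\varepsilon)$. It is therefore contained in $C$. This gives
$$c_R(a,t+\varepsilon)\le c_S(a,t),\qquad\text{and symmetrically}\qquad c_S(a,t+\varepsilon)\le c_R(a,t).\tag{3}$$
If $\varepsilon<\lambda<m_R(a,s)$, then
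$$c_R(a,s+\lambda)\le c_S(a,s+\lambda-\varepsilon)\le c_S(a,s-\lambda+\varepsilon)\le c_R(a,s-\lambda),$$
and the outer terms are equal. Hence $m_S\ge m_R-\varepsilon$, and condition (i) follows by symmetry.

For (ii), let $A\subset U_R(s,\varepsilon)$ be finite and nonempty, so that $\varepsilon<s$. Let $h$ be either $f$ or $g$. We show that the cut graph of $h$ for $(A,s)$ is isomorphic to $G_R(A,s-\varepsilon)$.

For $a\in A$, call the strands of $f$ at $(a,s-\varepsilon)$ *narrow* and those at $(a,s+\varepsilon)$ *wide*. Every wide strand contains a strand of $h$ at $(a,s)$, and every strand of $h$ at $(a,s)$ contains a narrow strand. There are equally many narrow and wide strands, so inclusion gives bijections between all three families. This identifies the edges of the two cut graphs.

Now let $u<v$ be consecutive in $A\cup\{\pm\infty\}$. We have
$$f^{-1}[u-s+\varepsilon,\,v+s-\varepsilon]\ \subset\ h^{-1}[u-s,\,v+s]\ \subset\ f^{-1}[u-s-\varepsilon,\,v+s+\varepsilon].$$
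To identify the vertices, it suffices to show that two narrow strands at $u$ or $v$ that are connected in the largest set are also connected in the smallest.

By Lemma 3.2, they are joined by a simple path in $E_{s-\varepsilon}R$ over $[u-2\varepsilon,v+2\varepsilon]$. Suppose this path goes below $u$. Then it has a subpath over $[u-2\varepsilon,u]$ joining two distinct points at level $u$. These points are distinct narrow strands that are connected in $f^{-1}[u-s-\varepsilon,\,u+s-\varepsilon]$. They thus lie in one wide strand, contradicting the bijection above. Likewise the path does not go above $v$. By Lemma 3.2 again, the two strands are connected in the smallest set.

The case $A\subset U_S(s,\varepsilon)$ is symmetric. ∎

### 4.2 Relation to the Universal Distance

For $t>0$, let $w_R(t)=\max\{1,\max_a c_R(a,t)\}$. This number ignores all features of persistence less than $2t$. Let $w_R(0)$, the *width* of $R$, be the largest number of points in a level set of $R$.

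**Theorem 4.2.** *For all Reeb graphs $R,S$ and all $t\ge0$,*
$$d_U(R,S)\le 4t+22\,w_R(t)\,d_{st}(R,S).$$
*In particular, $d_{st}$ is a metric, and it induces the same topology as $d_U$ and $d_{FD}$.*

The proof has two steps. We show that levels of large margin are plentiful, and that an isomorphism of cut graphs yields a common domain for the two functions.

**Lemma 4.3.** *Define $m$ by (2) from any finite multiset of intervals. Let $t\ge0$, $w\ge1$ and $\delta>0$, and suppose that no window $[a-t,a+t]$ lies in more than $w$ of the intervals. If $s\ge t+4\delta w$, then every interval $K$ of length $\frac92\delta w$ contains a point $a$ with $m(a,s)>\delta$.*

*Proof.* Let $z$ be the midpoint of $K$, and suppose $a\in K$ has $m(a,s)\le\delta$. Since $s>\delta$, some bar $J$ with endpoints $b\le e$ satisfies $|\tau_J(a)-s|\le\delta$. Then $a$ is within $\delta$ of $b+s$ or of $e-s$. Moreover,
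$$\tau_J(z)\ge s-\delta-\tfrac94\delta w>t,$$
so $J$ is one of the at most $w$ bars containing $[z-t,z+t]$. Such points $a$ therefore have total measure at most $4\delta w$, which is less than the length of $K$. ∎

**Lemma 4.4.** *Let $A=\{a_1<\dots<a_k\}$ have consecutive gaps at most $D$, and suppose $[a_1,a_k]$ contains the ranges of $f$ and $g$. If $G_R(A,s)\cong G_S(A,s)$, then*
$$d_U(R,S)\le D+2s+|\min f-\min g|.$$

*Proof.* It suffices to find a compact polyhedron $Z\subset R\times S$ on which $|f(x)-g(y)|$ satisfies this bound, and whose two projections have nonempty connected fibers. The PL functions $f(x)$ and $g(y)$ on $Z$ then have Reeb graphs $R$ and $S$.

If the cut graphs are empty, neither range contains a window $W(a_i,s)$. Both ranges then have length less than $D+2s$, and we take $Z=R\times S$.

Otherwise let $\theta$ be an isomorphism of the cut graphs, and put
$$Z=\bigcup_V V\times\theta(V),$$
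where $V$ runs over the vertices of $G_R(A,s)$. There are no strands at $a_1$ or $a_k$, so the two unbounded layers are empty. Hence $|f(x)-g(y)|\le D+2s$ on $Z$.

The fiber over $x\in R$ is the union of the connected sets $\theta(V)$ with $x\in V$. By Lemma 3.2(a) and the second description of the cut graph, $x$ lies in some vertex, so the fiber is nonempty. Adjacent vertices of $G_S(A,s)$ intersect. It therefore remains to show that the vertices containing $x$ span a connected subgraph of $G_R(A,s)$.

Let $x$ lie in vertices $V$ and $V'$ of layers $i<j$. Then $f(x)\in[a_j-s,\,a_{i+1}+s]$. Since $V$ contains a strand at $a_i$ or $a_{i+1}$, it contains a path from $x$ to level $a_{i+1}-s$. The values on this path are at most $a_{i+1}+s$. Similarly, $V'$ contains a path from $x$ to level $a_j+s$ whose values are at least $a_j-s$.

For $i<l\le j$, stop the first path when it first reaches $a_l-s$, and stop the second when it first reaches $a_l+s$. Together they form a crossing of $W(a_l,s)$ through $x$. So $x$ lies in a strand at each of $a_{i+1},\dots,a_j$. These edges form a path from $V$ to $V'$, all of whose vertices contain $x$.

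The fibers over $S$ are treated in the same way. ∎

**Proof of Theorem 4.2.** Let $w=w_R(t)$ and $\delta>d_{st}(R,S)$. Choose a power of two $s$ with
$$t+4\delta w\le s<2(t+4\delta w).$$
By Lemma 4.3, we can choose levels in $U_R(s,\delta)$ one after another, with gaps between $\frac12\delta w$ and $5\delta w$, until they span both ranges. The resulting cut graphs are isomorphic, because $R$ and $S$ are $\delta$-close at scale $s$. Lemma 4.4 gives
$$d_U(R,S)\le5\delta w+2s+\delta\le4t+22\,\delta w.$$
Now let $\delta$ decrease to $d_{st}(R,S)$. For $t=0$ the resulting factor depends only on $R$, so the remaining claims follow with Theorem 4.1. ∎

The freedom to choose $t$ removes the dependence on the graphs altogether.

**Corollary 4.5.** *Let $X$ be a length space and $K\ge1$. Suppose that for $0<t\le1$, every family of disjoint open balls of radius $t$ has at most $Kt^{-k}$ members. If $R$ is the Reeb graph of a 1-Lipschitz function on $X$, then for every $S$ with $d_{st}(R,S)\le1$,*
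$$d_U(R,S)\le(4+22K)\,d_{st}(R,S)^{1/(k+1)}.$$

*Proof.* A strand at $(a,t)$ contains a point of value $a$, and hence the open ball of radius $t$ around that point. So $w_R(t)\le Kt^{-k}$. Apply Theorem 4.2 with $t=d_{st}(R,S)^{1/(k+1)}$. ∎

The hypothesis holds for every compact Riemannian $k$-manifold.

## 5 Computing the Strand Distance

The input consists of two Reeb graphs with $n\ge2$ vertices and edges in total. Their vertex values are integers in $[0,2^L]$, where $L\ge1$. This covers all binary fixed-point inputs, since $d_{st}$ is invariant under a common translation and commutes with scaling by powers of two. We count arithmetic operations on $O(L+\log n)$-bit numbers.

### 5.1 Relation to Graph Isomorphism

**Theorem 5.1.** *The distance $d_{st}(R,S)$ can be computed exactly with $\tilde O(Ln)$ operations and $O(L\log n)$ isomorphism tests on vertex-colored multigraphs of size $O(n)$. The total cost is*

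- *$\tilde O(Ln)$ for contour trees and merge trees;*
- *polynomial if the number of loops or the width is bounded;*
- *$L\cdot2^{(\log n)^{O(1)}}$ for arbitrary Reeb graphs.*

*Proof.* We reduce the number of scales, then the number of tests at each scale, and finally the size of each test.

*Scales.* For $s\ge2^L$ there are no strands, and (2) gives
$$m_R(a,s)=s-\max\{0,\max_J\tau_J(a)\}.$$
So $\Delta_s$ is constant in this range.

For $s\le\frac18$, let $\varphi$ be the increasing PL bijection of $\mathbb R$ with $\varphi(j+x)=j+8sx$ for $j\in\mathbb Z$ and $|x|\le\frac14$, interpolated linearly elsewhere. All bars have integer endpoints, so (2) gives $m_R(\varphi(a),s)=8s\,m_R(a,\frac18)$. The endpoints of $W(\varphi(a),s)$ and $W(a,\frac18)$ occupy the same positions relative to the integers, so $G_R(\varphi(A),s)\cong G_R(A,\frac18)$. The same holds for $S$, and hence $\Delta_s=8s\,\Delta_{1/8}$.

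Thus only the $L+4$ scales $\frac18,\dots,2^L$ matter. Fix one of them.

*Tests.* By (2), $m_R(\cdot,s)$ is the lower envelope of the constant $s$ and $O(n)$ functions of the form $a\mapsto y+|a-x|$. It has $O(n)$ breakpoints and can be computed in $O(n\log n)$ time. Compute both margin functions and their largest difference $\varepsilon_0$. Condition (i) says that $\varepsilon\ge\varepsilon_0$.

List the values of each margin function at its breakpoints, together with $s$. Let $\varepsilon_1<\dots<\varepsilon_q$ be those that exceed $\varepsilon_0$. For $j<q$, let $A_j$ contain one maximum point of $m_R(\cdot,s)$ from each component of $U_R(s,\varepsilon_j)$. For $\varepsilon\in[\varepsilon_j,\varepsilon_{j+1})$ we then have
$$A_j\subset U_R(s,\varepsilon)\subset U_R(s,\varepsilon_j).$$

We claim that the cut graphs are isomorphic for all finite $A\subset U_R(s,\varepsilon)$ if and only if they are isomorphic for $A_j$. Necessity is clear. For sufficiency, note that both margins are positive on $U_R(s,\varepsilon_j)$. By Lemma 3.3, both $E_sR$ and $E_sS$ are disjoint unions of monotone arcs over each component of this set. Passing from $A_j$ to $A_j\cup A$ therefore only subdivides edges, in the same way in both cut graphs. Passing from $A_j\cup A$ to $A$ contracts the edges at the deleted levels. Both operations preserve isomorphism, which proves the claim.

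The same argument applies to $U_S$. So the validity of (ii) is constant on $[\varepsilon_j,\varepsilon_{j+1})$ and is decided by two tests. Since (ii) is monotone in $\varepsilon$, binary search finds $\Delta_s\in\{\varepsilon_0,\dots,\varepsilon_q\}$ with $O(\log n)$ tests.

*Size.* Call a vertex of a cut graph *regular* if it has exactly one edge going down and one going up. Color each vertex by its layer and suppress the regular vertices. The cut graph is recovered by subdividing edges, so it suffices to compare these compressed graphs.

The compressed graph is empty if $E_sR$ meets no level in $A_j$. Otherwise, we obtain it from $E_sR$ by contracting all edges that cross no level in $A_j$ and then suppressing regular vertices. This takes $O(n\log n)$ time. The result has size $O(n)$ and no more independent loops than $R$.

For contour trees the tests are on trees and take $\tilde O(n)$ time [2]. If the number of loops is bounded, the compressed graphs have bounded treewidth. The same holds if the width is bounded, because the width bounds the number of edges between consecutive layers. In both cases the tests are polynomial [12]. In general we use Babai's algorithm [4]. ∎

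The metric $\max\{d_{st},d_B\}$ is stable, dominates $d_B$, and satisfies Theorem 4.2. It costs an additional $O(n^{3/2}\log n)$ operations [22]. This solves the problem of Section 2 for contour trees and merge trees. For all Reeb graphs we get an exact criterion.

**Corollary 5.2.** *The following are equivalent.*

(a) *Graph isomorphism is in P.*

(b) *Some metric on Reeb graphs is computable in polynomial time.*

(c) *Some stable metric on Reeb graphs that dominates $d_B$ and induces the topology of $d_{FD}$ is computable in polynomial time.*

*Proof.* We have shown that (a) implies (c), and (c) trivially implies (b). The remaining implication is known; see [10]. Given a connected simple graph, place its vertices at height 0 and its edge midpoints at height 1. Two graphs are isomorphic exactly when the resulting Reeb graphs have distance zero. ∎

### 5.2 Generic Reeb Graphs

We now replace isomorphism by color refinement. Write $\Gamma\equiv\Gamma'$ if color refinement does not distinguish the colored graphs $\Gamma$ and $\Gamma'$. This equivalence relation is decidable in polynomial time. It holds exactly when the graphs have a *common equitable partition*. This means that their vertex sets split into corresponding classes of equal size and color, such that the number of neighbors that a vertex of one class has in another depends only on the two classes, and is the same in both graphs. If $\Gamma$ is a forest, then $\Gamma\equiv\Gamma'$ implies $\Gamma\cong\Gamma'$. See [3] for these facts.

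Define a colored graph $\Gamma_R(A,s)$ with two kinds of vertices.

- Each strand at a level $a\in A$ is a vertex of color $a$.
- For all $u<v$ in $A\cup\{\pm\infty\}$, each component of $f^{-1}[u-s,v+s]$ that contains a strand at $u$ or $v$ is a vertex of color $(u,v)$. It is adjacent to the strands at $u$ and $v$ that it contains.

The cut graph determines $\Gamma_R(A,s)$ by contraction. Conversely, the colors $a_i$ and $(a_i,a_{i+1})$ induce the barycentric subdivision of the cut graph.

Define $d_{cr}$ as in Definition 3.1, with $\Gamma_R(A,s)\equiv\Gamma_S(A,s)$ in place of the isomorphism in (ii).

**Theorem 5.3.** *The distance $d_{cr}$ is stable and computable in polynomial time on all Reeb graphs. For every Reeb graph $S$,*

(a) *if $R$ is a contour tree, then $d_{cr}(R,S)=d_{st}(R,S)$;*

(b) *if $R$ is generic, then $\min\{d_U(R,S),\gamma(R)\}\le13\,d_{cr}(R,S)$.*

*Hence $\max\{d_{cr},d_B\}$ is a stable polynomial-time metric on the class of all generic Reeb graphs and all contour trees, and it induces the topology of $d_{FD}$ there.*

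*Proof.* The proof of the triangle inequality used only that isomorphism is an equivalence relation, so it applies to $d_{cr}$. Since $d_{cr}\le d_{st}$, stability follows from Theorem 4.1.

To reuse the algorithm of Theorem 5.1, we check that $\equiv$ survives the passage from $A_j$ to $A_j\cup A$ and then to $A$. Write $\bar a$ for the point of $A_j$ in the same component of $U_R(s,\varepsilon_j)$ as $a$, leaving $\pm\infty$ fixed. In the first passage, the color class $a$ is a copy of the class $\bar a$. The class $(u,v)$ is a copy of the class $(\bar u,\bar v)$, or of the class $\bar u$ if $\bar u=\bar v$. Edges between these classes are copies of old edges, or they match copies of the same vertex. So a common equitable partition lifts. The second passage deletes whole color classes, so a common equitable partition restricts. The graphs $\Gamma_R(A_j,s)$ have polynomial size, and hence the algorithm is polynomial.

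If $R$ is a contour tree, its cut graphs are forests. Restricting to the colors $a_i$ and $(a_i,a_{i+1})$ shows that $\equiv$ implies isomorphism of the cut graphs. This proves (a).

For (b), it suffices to show that $d_U(R,S)\le13\delta$ whenever $d_{cr}(R,S)<\delta<\gamma(R)/13$. Choose a power of two $s\in(\delta,2\delta]$. By (2), every level at distance at least $2s$ from the node values of $R$ has margin $s$. The other levels form disjoint open intervals of length $4s$. So there is a finite $A\subset U_R(s,\delta)$ that spans both ranges and has gaps at most $4s$. For this set we have $\Gamma_R(A,s)\equiv\Gamma_S(A,s)$.

Each bounded slab has height at most $6s<\gamma(R)$, so it contains at most one node of $R$. Thus each layer of $G_R(A,s)$ has at most one irregular vertex. In a common equitable partition of the subdivided cut graphs, each irregular vertex therefore forms a class by itself.

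The class of an edge determines the classes of its two endpoints, and the class of a regular vertex determines the classes of its two edges. So the class of an edge determines the first irregular vertices reached by following it upward and downward. The two cut graphs consequently have corresponding irregular vertices, and any two of these are joined by equally many paths with regular interior. Hence the cut graphs are isomorphic, and Lemma 4.4 gives $d_U(R,S)\le6s+\delta\le13\delta$. ∎

## 6 Multiparameter Persistence Modules

Fix $p\ge1$ and a finite field. A *module* is a finitely presented functor $M$ from the poset $\mathbb R^p$ to vector spaces. For computation, it is given by a presentation of size $n$ with rational grades. Write $x+t$ for $x+(t,\dots,t)$.

An *$\varepsilon$-interleaving* consists of natural maps $M(x)\to N(x+\varepsilon)$ and $N(x)\to M(x+\varepsilon)$ whose two composites are structure maps. The infimum $d_I(M,N)$ of such $\varepsilon$ is a metric [24].

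The role of the graph of strands is played by the erosion
$$E_sM(x)=\operatorname{im}\big(M(x-s)\to M(x+s)\big).$$
The structure maps give an $s$-interleaving between $M$ and $E_sM$. Erosions are studied by Bjerkevik [9], whose stability theorem for decompositions also has a factor linear in the pointwise dimension.

Put $c_M(x,s)=\dim E_sM(x)$. Define $m_M$ by (1), and let $U_M(s,\varepsilon)=\{x: m_M(x,s)>\varepsilon\}$. Define $\Delta_s$ as in Definition 3.1, with (ii) replaced by

(ii′) $E_sM$ and $E_sN$ have isomorphic restrictions to the subposet $U_M(s,\varepsilon)$, and also to the subposet $U_N(s,\varepsilon)$.

Let $d_{st}(M,N)=\sup_{s>0}\Delta_s(M,N)$. The triangle inequality follows as in Section 3.

**Theorem 6.1.** *The distance $d_{st}$ is a metric on modules and is computable exactly in polynomial time. With $r=\max\{1,\max_x\dim M(x)\}$,*
$$d_{st}(M,N)\le d_I(M,N)\le18\,r\,d_{st}(M,N).$$
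*In particular, it induces the same topology as $d_I$.*

*Proof.* *Stability.* Let $M$ and $N$ be $\varepsilon$-interleaved. Factoring structure maps through the interleaving gives (3), and (i) follows as before.

For (ii′), put
$$P(x)=\operatorname{im}\big(M(x-s-\varepsilon)\to M(x+s-\varepsilon)\big).$$
The interleaving induces natural maps $P\to E_sN\to E_{s+\varepsilon}M$ whose composite is surjective. At a point $x\in U_M(s,\varepsilon)$, the dimensions of all three spaces lie between $c_M(x,s+\varepsilon)$ and $c_M(x,s-\varepsilon)$, which are equal. Hence $P\cong E_sN$ on $U_M(s,\varepsilon)$. The same argument with $N=M$ gives $P\cong E_sM$ there. The other half of (ii′) is symmetric.

*The inverse bound.* Let $\delta>d_{st}(M,N)$, and put $s=4\delta r$, $D=5\delta r$ and $U=U_M(s,\delta)$. There is an isomorphism $\theta:E_sM|_U\to E_sN|_U$. Along each line $t\mapsto x+t$, the module $M$ has a finite barcode, and (2) holds for it. By Lemma 4.3, for every $x$ there is some $u\in U$ with $x\le u\le x+D$. Define a map by the composite
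$$E_sM(x)\to E_sM(u)\xrightarrow{\ \theta_u\ }E_sN(u)\to E_sN(x+2D).$$

Let $x\le y$, with chosen points $u$ and $v$. Some $z\in U$ satisfies $y+D\le z\le y+2D$, so $z$ lies above both $u$ and $v$. By naturality of $\theta$, both resulting maps $E_sM(x)\to E_sN(y+2D)$ equal the one through $\theta_z$. Thus our maps are well defined and natural.

Define maps in the other direction from $\theta^{-1}$. In each composite, $\theta$ and $\theta^{-1}$ cancel by naturality. So $E_sM$ and $E_sN$ are $2D$-interleaved, and $d_I(M,N)\le2s+2D=18r\delta$.

*Computation.* The distance is the larger of two numbers. The first is $\sup_{x,s}|m_M(x,s)-m_N(x,s)|$. The second is the supremum of those $\varepsilon$ for which (ii′) fails at some scale, taken to be 0 if there are none. Let $b$ range over the coordinates of all grades in the two presentations.

The function $t\mapsto c_M(x,t)$ can jump only at the values $\pm(x_i-b)$. So $m_M(x,s)$ equals one of the $O(n)$ affine functions $0$, $s$ and $\pm s\pm(x_i-b)$. Which one it equals is determined by the order of their values, and likewise for $N$. The equalities among these functions define an arrangement in $\mathbb R^{p+1}$ with $n^{O(p)}$ cells. On each cell with $s>0$, rank computations at a sample point identify both margins, and a linear program gives the supremum of their absolute difference. This computes the first number.

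For given $(s,\varepsilon)$, cut each axis at the values $b\pm s$ and $b\pm s\pm\varepsilon$. The resulting grid has $n^{O(p)}$ cells, which form a product of chains. Both erosions are pulled back from this finite poset, and $U_M(s,\varepsilon)$ and $U_N(s,\varepsilon)$ are unions of cells. An isomorphism over such a union restricts to a product grid of sample points. Conversely, an isomorphism over the sample points pulls back to the union. So (ii′) amounts to two isomorphism tests for representations of finite posets, which take polynomial time [14].

The outcome depends only on the order of the cut values and on the sign of $s-\varepsilon$. It is therefore constant on each cell of an arrangement of $O(n^2)$ lines in the region $s>0$, $\varepsilon\ge0$. We test one point per cell and take the supremum of $\varepsilon$ over the failing cells. This computes the second number. ∎

## 7 Concluding Remarks

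A stable metric on Reeb graphs need not be harder to compute than graph isomorphism, and the NP-hardness of the established distances does not come from the topology they induce. For contour trees, generic Reeb graphs and multiparameter persistence modules, that topology is induced by a stable metric that can be evaluated exactly in polynomial time.

Two limitations remain. First, the factor in Theorem 4.2 is large when many persistent features occur at the same level, and we do not prove that it is optimal among efficiently computable distances. Second, our guarantees are theoretical. How well the strand distance separates scalar fields in applications has yet to be tested.

## References

1. P. K. Agarwal, K. Fox, A. Nath, A. Sidiropoulos, Y. Wang. Computing the Gromov–Hausdorff distance for metric trees. *ACM Trans. Algorithms* 14, 2018.
2. A. V. Aho, J. E. Hopcroft, J. D. Ullman. *The Design and Analysis of Computer Algorithms*. Addison-Wesley, 1974.
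3. V. Arvind, J. Köbler, G. Rattan, O. Verbitsky. Graph isomorphism, color refinement, and compactness. *Comput. Complexity* 26, 2017.
4. L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016.
5. U. Bauer, H. B. Bjerkevik, B. Fluhr. Tight quasi-universality of Reeb graph distances. arXiv:2112.00720.
6. U. Bauer, X. Ge, Y. Wang. Measuring distance between Reeb graphs. *SoCG*, 2014. arXiv:1307.2839.
7. U. Bauer, C. Landi, F. Mémoli. The Reeb graph edit distance is universal. *Found. Comput. Math.* 21, 2021.
8. U. Bauer, E. Munch, Y. Wang. Strong equivalence of the interleaving and functional distortion metrics for Reeb graphs. *SoCG*, 2015.
9. H. B. Bjerkevik. Stabilizing decomposition of multiparameter persistence modules. *Found. Comput. Math.*, 2025.
10. H. B. Bjerkevik, M. B. Botnan. Computational complexity of the interleaving distance. *SoCG*, 2018.
11. H. B. Bjerkevik, M. B. Botnan, M. Kerber. Computing the interleaving distance is NP-hard. *Found. Comput. Math.* 20, 2020.
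12. H. L. Bodlaender. Polynomial algorithms for graph isomorphism and chromatic index on partial $k$-trees. *J. Algorithms* 11, 1990.
13. B. Bollen, P. Tennakoon, J. A. Levine. Computing a stable distance on merge trees. arXiv:2210.08644.
14. P. A. Brooksbank, E. M. Luks. Testing isomorphism of modules. *J. Algebra* 320, 2008.
15. P. Bubenik. Statistical topological data analysis using persistence landscapes. *J. Mach. Learn. Res.* 16, 2015.
16. G. Carlsson, V. de Silva, D. Morozov. Zigzag persistent homology and real-valued functions. *SoCG*, 2009.
17. M. Carrière, S. Oudot. Local equivalence and intrinsic metrics between Reeb graphs. *SoCG*, 2017.
18. E. W. Chambers, E. Munch, T. Ophelders. A family of metrics from the truncated smoothing of Reeb graphs. *SoCG*, 2021. arXiv:2007.07795.
19. V. de Silva, E. Munch, A. Patel. Categorified Reeb graphs. *Discrete Comput. Geom.* 55, 2016.
20. T. K. Dey, T. Hou. Computing zigzag persistence on graphs in near-linear time. *SoCG*, 2021.
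21. E. Farahbakhsh Touli, Y. Wang. FPT-algorithms for computing Gromov–Hausdorff and interleaving distances between trees. *ESA*, 2019.
22. M. Kerber, D. Morozov, A. Nigmetov. Geometry helps to compare persistence diagrams. *ACM J. Exp. Algorithmics* 22, 2017.
23. W. Kim, F. Mémoli. Generalized persistence diagrams for persistence modules over posets. *J. Appl. Comput. Topol.* 5, 2021. arXiv:1810.11517.
24. M. Lesnick. The theory of the interleaving distance on multidimensional persistence modules. *Found. Comput. Math.* 15, 2015.
25. D. Morozov, K. Beketayev, G. Weber. Interleaving distance between merge trees. *TopoInVis*, 2013.
26. G. Singh, F. Mémoli, G. Carlsson. Topological methods for the analysis of high dimensional data sets and 3D object recognition. *Symposium on Point-Based Graphics*, 2007.
27. R. Sridharamurthy, T. B. Masood, A. Kamakshidasan, V. Natarajan. Edit distance between merge trees. *IEEE Trans. Vis. Comput. Graph.* 26, 2020.
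28. F. Wetzels, H. Leitte, C. Garth. Accelerating computation of stable merge tree edit distances using parameterized heuristics. arXiv:2501.05529.
29. L. Yan, T. B. Masood, R. Sridharamurthy, F. Rasheed, V. Natarajan, I. Hotz, B. Wang. Scalar field comparison with topological descriptors: properties and applications for scientific visualization. *Comput. Graph. Forum* 40, 2021.
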